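\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\lda}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\yy}{\langle y\rangle}
\newcommand{\tU}{\widetilde U}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip}

\begin{document}

\title{\textbf{Isolated singularities of solutions to the Yamabe equation: growth thresholds and real-analytic metrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
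\maketitle

\begin{abstract}
Solutions of the Yamabe equation with a non-removable isolated singularity are known to be asymptotic to Fowler solutions for all smooth metrics exactly when $n\le 29$. We prove these asymptotics in all higher dimensions if $|W|+|\nabla W|>0$ at the singular point, or if the metric is flat of order $m$ there and $u=O(|x|^{-\frac{n-2}{2}-m})$. For solutions bounded below at the Fowler rate, $m$ can be replaced by $2m$. In every large dimension we construct a metric with polynomial coefficients and a solution of polynomial growth for which the asymptotics fail. Thus real-analyticity does not restore the theorem, and $2m$ is optimal up to an additive constant.
\end{abstract}

\section{Introduction}

Consider a smooth Riemannian metric $g$ on $B_1\subset\R^n$ and a smooth positive solution of
\be\label{Y}
-L_gu=n(n-2)u^{\frac{n+2}{n-2}}\quad\mbox{in }B_1\setminus\{0\},
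\ee
where $L_g=\Delta_g-c(n)R_g$ and $c(n)=\frac{n-2}{4(n-1)}$. Throughout, $\nu=\frac{n-2}{2}$. A Fowler solution is a solution $u_0=|x|^{-\nu}\psi(\ln|x|)$ of the Euclidean equation with $\psi$ positive and periodic, possibly constant. The question is whether, when $0$ is not removable, one has in normal coordinates
\be\label{asy}
u(x)=u_0(x)(1+O(|x|^\alpha))\quad\mbox{as }x\to0
\ee
for some Fowler solution $u_0$ and some $\alpha>0$.

For conformally flat metrics this is due to Caffarelli-Gidas-Spruck \cite{CGS} and Korevaar-Mazzeo-Pacard-Schoen \cite{KMPS}. For general metrics it was proved by Marques \cite{M} when $n\le5$ and by Xiong-Zhang \cite{XZ} when $n=6$. In every dimension, Theorem 8 of \cite{M} states that \eqref{asy} is a consequence of
\be\label{two}
C^{-1}|x|^{-\nu}\le u(x)\le C|x|^{-\nu}\quad\mbox{near }0 .
\ee

We call $g$ \emph{flat of order $m$} if some conformal metric equals $\delta_{ij}+O(|x|^m)$ in some coordinates centered at $0$. Every metric is flat of order $2$. Han-Xiong-Zhang \cite{HXZ} proved \eqref{asy} for metrics flat of order $\nu$, provided that $n\le24$ or $u=O(|x|^{2-n})$. Recently Han-Jiang-Wang-Xiong-Zhang \cite{I} proved \eqref{asy} for all metrics when $7\le n\le29$. They also showed that, in all dimensions, the upper bound in \eqref{two} implies the lower one at a non-removable singularity. In \cite{II} they gave counterexamples for every $n\ge30$. The metrics there are flat of infinite order at $0$ and are not analytic, and the solutions are not $O(|x|^{2-n})$.

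So for $n\ge30$ and a metric not flat of order $\nu$, the only sufficient condition we know of is the upper bound in \eqref{two} itself. Our first theorem gives three others. It is new for $n\ge30$.

\begin{thm}\label{T1}
Let $n\ge11$, let $g$ be flat of order $m\ge2$, $m\in\mathbb N$, and let $u$ be a positive solution of \eqref{Y}. Assume one of the following.
\begin{itemize}
\item[(a)] $g$ is not flat of order $4$. This holds if the Weyl tensor satisfies $|W(0)|+|\nabla W(0)|>0$.
\item[(b)] $u(x)=O(|x|^{-\nu-m})$ as $x\to0$.
\item[(c)] $u(x)=O(|x|^{-\nu-2m})$ as $x\to0$, and $\liminf_{x\to0}|x|^\nu u(x)>0$.
\end{itemize}
Then either $0$ is removable or \eqref{asy} holds.
\end{thm}

Condition (a) puts no restriction on $u$. It is the analogue of the compactness criterion of Li-Zhang \cite{LZ}, which Gong-Li-Matos \cite{GLM} showed to be sharp for the compactness problem. Condition (b) extends the criterion of \cite{HXZ}, for smooth metrics, from flatness order $\nu$ to every flatness order. Combining (a) with the case $m=4$ of (b) gives a statement for all metrics.

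\begin{cor}\label{C1}
Let $n\ge 11$ and let $g$ be any smooth metric. If $u=O(|x|^{-\frac{n+6}{2}})$, then either $0$ is removable or \eqref{asy} holds.
\end{cor}

By (b), a counterexample with an infinitely flat metric cannot have polynomial growth. One might therefore expect that analyticity of $g$, or polynomial growth of $u$, rules out counterexamples. Even the two together do not.

\begin{thm}\label{T2}
For every sufficiently large $n$ there are a metric $g$ on $\R^n$ with polynomial coefficients, flat of some order $m$, a number $N$ with
\[
0<N\le\min\{2m+25,\ 4\sqrt n\},
\]
and a positive solution $u$ of \eqref{Y} such that
\[
\liminf_{x\to0}|x|^\nu u(x)>0,\qquad 0<\limsup_{x\to0}|x|^{\nu+N}u(x)<\infty .
\]
In particular $u^{4/(n-2)}g$ is complete near $0$, and \eqref{asy} fails.
\end{thm}

In these examples $m\sim\sqrt{3n}$. So the excess exponent $2m$ in (c) cannot be increased by $25$, and the flatness hypothesis cannot be dropped from the criterion $u=O(|x|^{2-n})$ of \cite{HXZ}. We do not know whether (c) suffices without its lower bound, which would close the gap between (b) and Theorem \ref{T2}. Our proof of (b) stops at $m$ because beyond it we cannot exclude several bubbles at comparable distances from $0$. We have also not determined the first dimension in which an analytic counterexample exists.

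The difficulty in high dimensions is that the Pohozaev quadratic form of Khuri-Marques-Schoen \cite{KMS} is indefinite. We use instead the second variation at the round sphere, which is positive modulo gauge in all dimensions (compare Brendle \cite{B1}). The curve selection lemma then supplies a combination of a dilation and a translation for which the Pohozaev identity has the right sign. As a result, each bubble must be supported by another one closer to the origin, and this leads to a contradiction. The use of the convexity of $u^{\frac{n+2}{n-2}}$ and of the dilation Jacobi field in place of moving spheres is found in \cite{I}. Estimating successive necks goes back to Chen-Lin \cite{CL} and \cite{M}.

As in \cite{II}, the solution in Theorem \ref{T2} is a Fowler solution with infinitely many bubbles added. In \cite{II}, following \cite{B2,BM}, each bubble is held in place by its own compactly supported perturbation of the metric, which analyticity forbids. Here a single weighted homogeneous polynomial pushes all the bubbles toward the origin, and they are stopped by the Fowler solution itself. The exponents are chosen so that the two forces have the same order at every scale. We use inner-outer gluing (see \cite{CDM}) and local Pohozaev identities (see \cite{PWY}).

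Section \ref{s2} studies bubbles corrected for the metric. Theorem \ref{T1} is proved in Section \ref{s3} and Theorem \ref{T2} in Section \ref{s4}.

\section{Corrected bubbles}\label{s2}

Let $n\ge11$, $p=\frac{n+2}{n-2}\in(1,2)$, $f(s)=n(n-2)s_+^p$, $\yy=(1+|y|^2)^{1/2}$ and $U=\yy^{2-n}$. Put $Z_0=y\cdot\nabla U+\nu U$ and $Z_i=\pa_iU$. Let $\zeta_j$ be a multiple of $Z_j$ times a radial cutoff supported in $B_1$, normalized by $\int\zeta_iZ_j=\delta_{ij}$ for $0\le i,j\le n$. We usually suppress the index of a sequence, and we pass to subsequences freely. Constants in $\lesssim$ and $\asymp$ do not depend on that index.

\begin{lem}\label{lin}
Let $0<s<n-2$, $|F|\le\yy^{-s-2}$ and $c_j=-\int FZ_j$. There is a unique $w$, tending to $0$ at infinity, with
\[
-\Delta w-f'(U)w=F+\textstyle\sum_jc_j\zeta_j,\qquad \int w\zeta_j=0\quad(0\le j\le n).
\]
It satisfies $|w|+\yy|\nabla w|\lesssim\yy^{-s}$.
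\end{lem}

\begin{proof}
The decaying solutions of the homogeneous equation are spanned by the $Z_j$ \cite{BE}. The operator $(-\Delta)^{-1}f'(U)$ is compact on the continuous functions that are $O(\yy^{-s})$, so the Fredholm alternative applies.
\end{proof}

The hypotheses of Theorem \ref{T1} and the bounds \eqref{two} are invariant under changes of coordinates and of conformal factor. So in Sections \ref{s2} and \ref{s3} we assume $g=\delta+O(|x|^m)$. Let $D$ be the largest integer less than $\nu$. Then
\[
D\ge4,\qquad \nu<2D<n-2 .
\]

Among symmetric $2$-tensors whose coefficients are homogeneous polynomials of degree $j$, fix a complement $\cC_j$ of the subspace of tensors $\Lie_Y\delta+\phi\delta$ with $Y,\phi$ polynomial. Then $\cC_1=0$. Put $\cC=\bigoplus_{j=2}^{D-1}\cC_j$.

For $\xi$ near $0$, start from the chart $x\mapsto\xi+g(\xi)^{-1/2}x$. Remove the terms $\Lie_Y\delta+\phi\delta$ degree by degree, using polynomial changes of coordinates and of conformal factor. This gives a chart $\Theta_\xi$ and a function $\kappa_\xi$ with $\kappa_\xi(0)=1$, both smooth in $\xi$, such that
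\[
g_\xi:=\kappa_\xi^{-\frac4{n-2}}\Theta_\xi^*g=\delta+\sum_{j=2}^{D-1}H_j(\xi)+O(|x|^D),\qquad H_j(\xi)\in\cC_j .
\]
Here $H_j(\xi)$ is a smooth function of the $j$-jet of $g$ at $\xi$, and it vanishes at the Euclidean jet. Hence $|H_j(\xi)|\lesssim|\xi|^{m-j}$ for $j\le m$. In case (a), $|H_2(0)|+|H_3(0)|>0$.

Fix a small $\delta_0>0$. For $\omega=(\lda,\xi)$ near $0$ with $\lda>0$, define
\[
t=\lda+|\xi|,\quad \mu=\frac\lda t,\quad R=\frac{\delta_0}\lda,\quad (g_\omega)_{ij}(y)=(g_\xi)_{ij}(\lda y),
\]
\[
J=\sum_j\lda^jH_j(\xi),\quad \eta=|J|+\lda^D,\quad \varpi(y)=\sum_j\lda^j|H_j(\xi)|\yy^j+\lda^D\yy^D .
\]
On $B_{4R}$ we have $|\nabla^k(g_\omega-\delta)|\lesssim\varpi\yy^{-k}$ for $k\le3$, and
\be\label{sizes}
\varpi\lesssim\eta\yy^D,\qquad\varpi\lesssim\lda^2\yy^2\lesssim\delta_0^2,\qquad |J|\lesssim\mu^2t^m .
\ee

\begin{lem}\label{model}
There are a function $\tU$ on $\overline B_{2R}$ and $c=(c_0,\dots,c_n)$ such that
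\[
-L_{g_\omega}\tU=f(\tU)+\textstyle\sum_jc_j\zeta_j,\qquad\int(\tU-U)\zeta_j=0,
\]
\[
|\nabla^k(\tU-U)|\lesssim\varpi U\yy^{-k}\quad(k\le2),\qquad|c|\lesssim\eta^2 .
\]
\end{lem}

\begin{proof}
Put $\tU=U+w$. Let $\chi_R$ be a cutoff equal to $1$ on $B_{2R}$ and supported in $B_{3R}$. We apply Lemma \ref{lin} with
\[
F=\chi_R\big[(L_{g_\omega}-\Delta)(U+w)+f(U+w)-f(U)-f'(U)w\big].
\]
The weight $\varpi U$ is a sum of multiples of powers $\yy^{-s}$ with $0<s<n-2$. So Lemma \ref{lin} and Schauder estimates take sources of size $\varpi U\yy^{-2}$ to solutions of size $\varpi U$, in scale-invariant H\"older norms. In these norms $F$ is bounded at $w=0$, and its Lipschitz constant in $w$ is $O(\delta_0^2)$ on bounded sets. The contraction principle gives $\tU$, with $|c|\lesssim\eta$.

Let $E$ be the trace-free Ricci tensor of $\hat g=\tU^{4/(n-2)}g_\omega$. It vanishes for the pair $(U,\delta)$, so $|E|\lesssim\varpi\yy^{-2}$. We have
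\[
R_{\hat g}=4n(n-1)+c(n)^{-1}\tU^{-p}\textstyle\sum c_j\zeta_j,\qquad \operatorname{div}_{\hat g}E=\frac\nu n\,dR_{\hat g}.
\]
For a vector field $X$ with $|X|\lesssim R$, integrate $\operatorname{div}_{\hat g}E(X,\cdot)$ over $B_R$. The boundary term is $O(R^{2-n})$. We obtain the Pohozaev identity of Schoen \cite{S} in the form
\be\label{PS}
\frac2{c(n)}\sum_jc_j\int\zeta_j\Big(X\tU+\frac\nu n\tU\operatorname{div}X\Big)=\int_{B_R}\tU^2\langle E,\Lie_Xg_\omega\rangle+O(\lda^{n-2}),
\ee
where divergence, inner product and volume refer to $g_\omega$. For $X=\pa_i$ and $X=y\cdot\nabla$, the tensor $\Lie_Xg_\omega$ is a multiple of $g_\omega$ plus $O(\varpi)$. Since $2D<n-2$, the right side is $O(\eta^2)$. Hence $|c|\lesssim\eta^2$.
\end{proof}

The metric $g_*=U^{4/(n-2)}\delta$ is that of a round sphere of curvature $4$. If $H$ is a polynomial symmetric $2$-tensor of degree at most $D$, then $U^{4/(n-2)}H\in H^1(\Sp^n)$, because $2D+2<n$. Let $H^T$ be the transverse trace-free part of this tensor, and set
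\[
Q(H,H')=\frac12\int_{\Sp^n}\big(\langle\nabla H^T,\nabla H'^T\rangle+8\langle H^T,H'^T\rangle\big)\,dV_{g_*}.
\]

\begin{lem}\label{poh}
{\rm(i)} $Q$ is positive definite on $\cC$, and $Q(\cC_2,\cC_3)=0$.

{\rm(ii)} Let $\omega\to0$ with $\lda^D=o(|J|)$, and let $Y\in\R^n$ satisfy $|Y|\lesssim t$. Put $\dot J=\lda\pa_\lda J+Y\cdot\pa_\xi J$ and $Y'=g(\xi)^{1/2}Y$. Then
\be\label{key}
\frac2{c(n)}\Big(c_0+\frac1\lda\sum_{i=1}^nc_iY_i'\Big)+O(t|c|)=Q(J,\dot J)+o(|J|^2+|\dot J|^2).
\ee
\end{lem}

\begin{proof}
(i) If $H^T=0$, then $H=\Lie_Y\delta+\phi\delta$ on $\R^n$, with $Y$ and $\phi$ smooth by ellipticity. Taking Taylor coefficients at $0$ shows that $H=0$ if $H\in\cC$. The second assertion holds because $y\mapsto-y$ is an isometry of $g_*$.

(ii) Differentiate the map $F_\omega(y)=\Theta_\xi(\lda y)$ with respect to $\omega$ in the direction $(\lda,Y)$, and let $X=(DF_\omega)^{-1}\dot F_\omega$. Then $|X|\lesssim R$ on $B_R$, and $X=y+\lda^{-1}Y'+O(t)$ in $C^1(B_1)$. Since $\eta\lesssim\lda^2$, the left side of \eqref{PS} equals the left side of \eqref{key}. Since $F_\omega^*g$ is conformal to $g_\omega$, up to a multiple of $g_\omega$ we have
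\[
\Lie_Xg_\omega=\dot g_\omega=\dot J+O(\lda^D\yy^D).
\]

Along a subsequence, $J/\eta\to H\in\cC$, $(g_\omega-\delta)/\eta\to H$, and $(\tU-U)/\eta\to w$ in $C^2_{loc}$. Put
\[
k=U^{\frac4{n-2}}\Big(H+\frac4{n-2}\frac wU\delta\Big)\in H^1(\Sp^n).
\]
As $c=o(\eta)$, the linearized scalar curvature of $g_*$ in the direction $k$ vanishes. This holds weakly across the pole as well, since $D+2<n$.

Decompose $k=H^T+\Lie_Vg_*+\phi g_*$. Then $(\Delta_{g_*}+4n)\phi=0$, so $\phi g_*$ is also a Lie derivative of $g_*$. Lie derivatives do not contribute to the linearized trace-free Ricci tensor. Therefore (see \cite{Be})
\[
E/\eta\to\tfrac12(\nabla^*\nabla+8)H^T .
\]
We have $|E|\lesssim\eta\yy^{D-2}$, and $U^2\yy^{2D-2}$ is integrable. By dominated convergence and an integration by parts on $\Sp^n$, the right side of \eqref{PS} is
\[
Q(J,\dot J)+o(\eta|\dot J|)+O(\eta\lda^D).
\]
This gives \eqref{key}.
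\end{proof}

For $Y=0$ the form $Q(J,\dot J)$ need not be positive. The next lemma, an inequality of {\L}ojasiewicz type, says that a translation of size $O(t)$ repairs this.

\begin{lem}\label{loj}
Let $\omega\to0$ with $\lda^D=o(|J|)$ and $|\xi|^a\lesssim\lda$ for some $a\ge1$. Then $Y$ can be chosen so that $|Y|\lesssim t$ and $|J|^2+|\dot J|^2\lesssim Q(J,\dot J)$.
\end{lem}

\begin{proof}
Replacing each $H_j(\xi)$ by a Taylor polynomial of degree at least $aD$ changes $J$ and $\dot J$ by $O(\lda^D)$. So we may assume that $J$ is a polynomial in $\omega$. Call $C$ admissible at $\omega$ if some $Y$ satisfies
\[
|Y|\le Ct,\qquad|J|^2+|\dot J|^2\le C\,Q(J,\dot J).
\]
We show that one constant is admissible at all $\omega$ near $0$ with $\lda>0$.

If not, the origin lies in the closure of the semialgebraic set of $(\lda,\xi,\va)$ with $\lda,\va>0$ and $1/\va$ not admissible at $(\lda,\xi)$. By the curve selection lemma \cite{BCR}, there is an analytic arc $(\lda(s),\xi(s),\va(s))$ that starts at the origin and lies in this set for $s>0$. Let $l\ge1$ be the vanishing order of $\lda(s)$, and take $Y=\lda\xi'/\lda'$. Then $|Y|\lesssim|\xi|$ and $\dot J=(\lda/\lda')\,dJ/ds$. Either $J$ vanishes identically on the arc, or it vanishes to some order $l'\ge1$ and
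\[
\dot J=(l'/l)J+O(s|J|).
\]
In both cases a fixed constant is admissible for small $s$. This contradicts $\va(s)\to0$.
\end{proof}

\section{The upper and lower bounds}\label{s3}

Positive supersolutions extend across a point. So $u\gtrsim1$ near $0$, and $-L_gu\ge f(u)$ in the sense of distributions in $B_1$. The function
\[
u_\omega(y)=\lda^\nu\kappa_\xi(\lda y)\,u(\Theta_\xi(\lda y))
\]
solves $-L_{g_\omega}u_\omega=f(u_\omega)$ in $B_{4R}\setminus\{S\}$, where $S=\lda^{-1}\Theta_\xi^{-1}(0)$.

Let $\Psi\ge0$ be a supersolution of $-L_{g_\omega}$ in $B_{2R}$, and let $B=B_\rho(y')\subset B_R$. The weak Harnack inequality and comparison with the Green function give
\be\label{sup}
\frac1{|B|}\int_B\Psi\lesssim\inf_B\Psi,\qquad\Psi(y)\gtrsim\Big(\frac\rho{\rho+|y-y'|}\Big)^{n-2}\inf_{\pa B}\Psi\quad\mbox{for }y\in B_R .
\ee
Families of such supersolutions that are bounded in $L^1_{loc}$ are precompact in $L^1_{loc}$.

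A \emph{bubble} is a sequence $\omega\to0$ such that $S\to S_\infty\in\R^n\cup\{\infty\}$ and $u_\omega\to U$ in $C^2_{loc}(\R^n\setminus\{S_\infty\})$. It is \emph{remote} if $S_\infty=\infty$, that is, if $\mu\to0$. Otherwise it is \emph{central}. The usual selection argument (see Step 1 in Section 2 of \cite{XZ}) and the Liouville theorem of \cite{CGS} give the following.
\begin{itemize}
\item[(B)] If $x\to0$, $d\le|x|/2$ and $d^\nu u(x)\to\infty$, then there is a remote bubble with $|\xi-x|\le d$ and $\lda=o(d)$.
\end{itemize}
Thus the upper bound in \eqref{two} holds if there is no remote bubble. Also, if $u=O(|x|^{-\nu-N})$, then every bubble satisfies
\be\label{growth}
\mu^\nu\gtrsim t^N .
\ee

For a bubble, $u_\omega\to U$ in $L^1_{loc}(\R^n)$, and $u_\omega\gtrsim U$ on $B_R$ by \eqref{sup}. By a degree argument we may change $\lda$ and $\xi$ by $o(\lda)$ so that $\int(u_\omega-U)\zeta_j=0$ for all $j$. We always do so. With $L_0$ a large dimensional constant, set
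\[
\varphi=u_\omega-\tU,\qquad M=\int_{B_{4L_0}}|\varphi|+|c| .
\]
Away from $S$, the equation for $\varphi$ can be written in two ways:
\be\label{phi}
-L_{g_\omega}\varphi+\textstyle\sum c_j\zeta_j=\mathcal V\varphi=f'(\tU)\varphi+\mathcal N,\qquad0\le\mathcal V\lesssim u_\omega^{p-1},\quad0\le\mathcal N\lesssim|\varphi|^p .
\ee
The sign of $\mathcal N$ comes from the convexity of $f$.

\begin{lem}\label{one}
Let $\omega$ be a bubble.

{\rm(i)} We have $\varphi\ge-CM\yy^{-1}$, and the averages of $|\varphi|$ over $B_\rho$, $1\le\rho\le R$, are $O(M)$. If $B=B_\rho(y')\subset B_R$, $\rho+|y'|\ge1$ and $u_\omega\ge2\tU$ on $\pa B$, then
\be\label{Mlow}
M\gtrsim\Big(\frac\rho{\rho+|y'|}\Big)^{n-2}\inf_{\pa B}u_\omega .
\ee
In particular $M\gtrsim\lda^\nu$. If $(\lda',\xi')$ is a second bubble, $d=\lda'+|\xi-\xi'|$ and $\lda\lda'=o(d^2)$, then
\be\label{pair}
M\gtrsim(\lda\lda'/d^2)^\nu .
\ee

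{\rm(ii)} Suppose that $\omega$ is remote, or that $\omega$ is central and the $L^1_{loc}$ limit of $\varphi/M$ is $O(|y-S_\infty|^{-1/2})$ near $S_\infty$. Then
\be\label{force}
-c_0\gtrsim M,\qquad c_i=o(M)\ \ (i\ge1),\qquad\lda^D=o(|J|),\qquad M\lesssim\mu^4t^{2m}.
\ee
\end{lem}

\begin{proof}
(i) We have $(-L_{g_\omega}-f'(\tU))\varphi\ge-\sum c_j\zeta_j$, also across $S$. The local maximum principle gives $\varphi\ge-CM$ on $B_{2L_0}$. On $\pa B_{2R}$ we have $u_\omega\gtrsim\lda^\nu\gg\tU$, so $\varphi>0$ there.

For small $\delta_0$, $-L_{g_\omega}\yy^{-1}\ge\yy^{-3}$. Also $f'(\tU)\lesssim\yy^{-4}$. So $\yy^{-1}$ is a positive supersolution of $-L_{g_\omega}-f'(\tU)$ for $L_0\le|y|\le2R$. The maximum principle yields $\varphi\ge-CM\yy^{-1}$, and hence $-L_{g_\omega}\varphi\ge-CM\yy^{-5}$.

For large $C'$, the function $\Psi=\varphi+C'M\yy^{-1}$ is therefore a nonnegative supersolution of $-L_{g_\omega}$, with $\inf_{B_1}\Psi\lesssim M$. Now \eqref{sup} gives the bound on the averages and \eqref{Mlow}. Taking $B=B_R$ gives $M\gtrsim\lda^\nu$.

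For \eqref{pair}, take a ball of radius comparable to $\lda'$ that lies within $C\lda'$ of $\xi'$ and at distance comparable to $d$ from $\xi$. On it $u_\omega\gtrsim(\lda/\lda')^\nu\gg(\lda/d)^{2\nu}\gtrsim\tU$, and \eqref{Mlow} applies.

(ii) By (i), $\varphi/M\to\varphi_\infty$ in $L^1_{loc}$ and $c/M\to c^\infty$, where $(\varphi_\infty,c^\infty)\ne0$ and $\int\varphi_\infty\zeta_j=0$. The equation
\[
-\Delta\varphi_\infty-f'(U)\varphi_\infty=-\textstyle\sum c_j^\infty\zeta_j
\]
holds away from $S_\infty$, and hence on $\R^n$ by the hypothesis. The bound on the averages shows that $\varphi_\infty$ is bounded. Therefore $\varphi_\infty=b+O(\yy^{-2})$ and $\nabla\varphi_\infty=O(\yy^{-3})$ for a constant $b$, and $b\ge0$ by (i). Testing with the $Z_j$ gives
\[
c_0^\infty=-\nu(n-2)|\Sp^{n-1}|\,b,\qquad c_i^\infty=0\quad(i\ge1).
\]
If $b=0$, then $c^\infty=0$, and $\varphi_\infty=0$ by Lemma \ref{lin}. So $b>0$, which proves the first two assertions. It follows that $\lda^\nu\lesssim M\lesssim|c|\lesssim\eta^2$. Since $2D>\nu$, we get $\lda^D=o(|J|)$ and $M\lesssim|J|^2$. The last assertion follows from \eqref{sizes}.
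\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} in case {\rm(c)}, and reduction of {\rm(a)} to {\rm(b)}]
Suppose that there is a remote bubble.

In case (c), on $|y|=2|S|$ we have $u_\omega\gtrsim\mu^\nu\gg\tU$. By \eqref{Mlow} and \eqref{growth}, $M\gtrsim\mu^\nu\gtrsim t^{2m}$. This contradicts \eqref{force}. So \eqref{two} holds, and \eqref{asy} follows.

In case (a), take $Y=0$. Then $|J|\gtrsim\lda^3$, and
\[
J=\lda^2H_2+\lda^3H_3+O(\lda^4),\qquad\dot J=2\lda^2H_2+3\lda^3H_3+O(\lda^4).
\]
By Lemma \ref{poh}(i) the right side of \eqref{key} is positive. By \eqref{force} the left side is negative. So there is no remote bubble, $u=O(|x|^{-\nu})$, and (b) holds.
\end{proof}

For the rest of this section we assume (b).

\begin{lem}\label{alone}
Let $\omega$ be a remote bubble and $\sigma=|S|\asymp1/\mu$. Then $M=o(\mu^{2\nu})$, and for each fixed $K$,
\[
|\varphi|\lesssim M\quad\mbox{on }\ \Omega_K=\{|y|\le K\sigma,\ |y-S|\ge\sigma/K\}.
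\]
\end{lem}

\begin{proof}
The first assertion follows from \eqref{force} and \eqref{growth}. Suppose that $\yy^\nu u_\omega$ is unbounded on $\Omega_{2K}$. This can only happen along points $y\to\infty$. Then (B) gives a second remote bubble with $t'\asymp t$ and $\lda+\lda'\ll|\xi-\xi'|\lesssim t$. By \eqref{pair} and \eqref{growth}, $M\gtrsim(\mu\mu')^\nu\gtrsim t^{2m}$, contrary to \eqref{force}.

Hence $\mathcal V\lesssim\yy^{-2}$ on $\Omega_{2K}$. The lemma follows from \eqref{phi}, local elliptic estimates and the bound on the averages of $|\varphi|$.
\end{proof}

Fix $\va_0>0$ so small that, near $0$, both $|x|^{-1/2}$ and $|x|^{1/2-2\nu}$ are strict supersolutions of $-L_g-C\va_0^{p-1}|x|^{-2}$, where $C$ is a suitable large constant. We can take $C$ dimensional, because $\mathcal V\le f'(\max\{u_\omega,\tU\})$ and $\tU\le2U$. The next lemma says that a bubble must be supported from inside.

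\begin{lem}\label{inside}
Let $\omega$ be a bubble. Suppose that $r=o(t)$ and that $|x|^\nu u\le\va_0$ for $r\le|x|\le t/K$, with $K$ fixed. Then
\[
M\lesssim A:=\lda^\nu(r/t)^{2\nu-1/2}\max_{|x|=r}u .
\]
\end{lem}

\begin{proof}
Suppose that $A=o(M)$. We increase $K$ so that $K\ge2$ and $(|x|/\lda)^\nu\tU\le\va_0$ on the annulus $r\le|x|\le t/K$, where $x=\Theta_\xi(\lda y)$. View \eqref{phi} in the variable $x$ on this annulus. The potential is at most $C\va_0^{p-1}|x|^{-2}$, and the source is $O(Mt^{-2})$. On the inner sphere, $|\varphi|\lesssim u_\omega$. On the outer sphere, $|\varphi|\lesssim M$, by Lemma \ref{alone} for a remote bubble and by local estimates for a central one. The maximum principle gives
\be\label{bar}
|\varphi|\lesssim M(|x|/t)^{-1/2}+A(|x|/t)^{1/2-2\nu}.
\ee
So Lemma \ref{one}(ii) applies to both kinds of bubble.

\medskip\noindent\textbf{Claim.} $c_i=o(\mu M)$ for $1\le i\le n$.\medskip

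For a central bubble this is contained in \eqref{force}. Let $\omega$ be remote, and let $S/\sigma\to e$. By Lemma \ref{alone} and \eqref{phi}, the functions $\varphi(\sigma z)/M$ converge locally uniformly on $\R^n\setminus\{0,e\}$ to a harmonic function. This function is nonnegative by Lemma \ref{one}(i), bounded near $0$, and $O(|z-e|^{-1/2})$ near $e$ by \eqref{bar}. Hence it is constant.

Test \eqref{phi} with $T=\chi_\sigma Z_i$, where $\chi_\sigma(y)=\chi(|y|/\sigma)$ equals $1$ on $B_{\sigma/8}$ and is supported in $B_{\sigma/4}$. By \eqref{sizes} and Lemma \ref{model},
\[
(L_{g_\omega}+f'(\tU))T=[\Delta,\chi_\sigma]Z_i+O(\lda^2\yy^{1-n}).
\]
Since $|\varphi|\lesssim M$ on $B_{\sigma/4}$, we obtain
\[
c_i=\int\varphi\,[\Delta,\chi_\sigma]Z_i\,dy+O(M\lda^2\sigma)+O(M^p\sigma).
\]
The commutator is odd in $y_i$, has size $\sigma^{-n-1}$, and is supported where $|y|\asymp\sigma$. There $\varphi/M$ tends to a constant, so the integral is $o(M/\sigma)$. The other two terms are also $o(M/\sigma)$, because $\lda\sigma\to0$ and $M^{p-1}=o(\mu^4)$. This proves the Claim.

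By \eqref{growth} and \eqref{force} we may choose $Y$ as in Lemma \ref{loj}. The right side of \eqref{key} is then positive. By the Claim, the left side is $2c_0/c(n)+o(M)<0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} in case {\rm(b)}]
Let $\cK=\{x\neq0:|x|^\nu u(x)\ge\va_0\}$. If $\cK$ does not accumulate at $0$, the two barriers above give $u=O(|x|^{-1/2})$, and $0$ is removable. Assume that $\cK$ accumulates at $0$ and that \eqref{two} fails. We derive a contradiction in three steps. Write $u^r(z)=r^\nu u(rz)$.

\step{Step 1. No sequence $u^r$, $r\to0$, converges to a Fowler solution.}

Consider the Pohozaev integral
\[
P(r)=\int_{\pa B_r}\Big(\nu u\,\pa_ru-\frac r2|\nabla u|^2+r(\pa_ru)^2+2\nu^2r\,u^{p+1}\Big).
\]
If $|x|^\nu u\lesssim1$ for $r'/2\le|x|\le2r$, then the Pohozaev identity, elliptic estimates and $g=\delta+O(|x|^2)$ give
\be\label{Pdiff}
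|P(r)-P(r')|\lesssim r^2 .
\ee
By \cite{CGS}, a positive solution of the Euclidean equation on $\R^n\setminus\{0\}$ is either a translate and dilate of $U$, for which $P=0$, or a Fowler solution, for which $P<0$ and $|x|^\nu u_0<1$.

Suppose that $u^r$ tends to a Fowler solution. It suffices to find $r'<r$ such that \eqref{Pdiff} holds and $P(r')\to0$.

If the upper bound in \eqref{two} holds, then the lower bound fails. By the Harnack inequality, $P\to0$ along some sequence of radii, and we choose $r'$ among these. In this case \eqref{Pdiff} also gives
\be\label{Pzero}
P(\rho)=O(\rho^2)\quad\mbox{as }\rho\to0 .
\ee

If the upper bound fails, let $\rho<r$ be the largest radius with $\max_{|x|=\rho}|x|^\nu u=2$. Then $\rho=o(r)$. If $u^\rho$ is locally bounded in $\R^n\setminus\{0\}$, its limit is not a Fowler solution, and we take $r'=\rho$. Otherwise there is a remote bubble with $t\asymp\rho$. By Lemma \ref{alone} we can then take $r'=K\rho$ with $K$ large and fixed.

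\step{Step 2. The upper bound.}

Let $x\in\cK$ tend to $0$. By Step 1 and (B), there is a bubble with $t\asymp|x|$. The explicit form of $U$ for a central bubble, and Lemma \ref{alone} for a remote one, give $K_0=K_0(n,\va_0)\ge 2$ with the following two properties.
\begin{itemize}
\item Points $x'\in\cK$ with $|x'|\asymp t$ eventually satisfy $t/K_0\le|x'|\le K_0t$.
\item On spheres $|x'|=\rho$ with $2K_0t\le\rho\lesssim t$, we have $u\asymp\lda^\nu t^{-2\nu}$.
\end{itemize}

Put $K_1=2K_0^2$. Let $r_0$ be the norm of a point of $\cK$ near $0$, and let
\[
r_{j+1}=\max\{|x|:x\in\cK,\ |x|\le r_j/K_1\}.
\]
By the first property, $r_{j+1}/r_j\to0$. Define
\[
b_j=\max_{|x|=K_1r_j}u,\qquad w_j=r_{j+1}^{2\nu}\,b_{j+1}b_j .
\]

Every sequence of indices $j\to\infty$ has a subsequence along which there are bubbles $\omega_{j-1},\omega_j,\omega_{j+1}$ at the scales $r_{j-1},r_j,r_{j+1}$. By the second property,
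\[
w_{j-1}\asymp(\lda_{j-1}\lda_j/t_{j-1}^2)^\nu,\qquad w_j\asymp(\lda_j\lda_{j+1}/t_j^2)^\nu .
\]
Apply \eqref{pair} to $\omega_j$ and $\omega_{j-1}$, and Lemma \ref{inside} to $\omega_j$ with $r=K_1r_{j+1}$. This gives
\be\label{chain}
w_{j-1}\lesssim M_j\lesssim(r_j/r_{j+1})^{1/2}w_j .
\ee
The subsequence was taken from an arbitrary sequence, so the inequality between the outer terms holds for all $j$ with one constant. Consequently $w_j/r_{j+1}$ is eventually increasing, and
\be\label{wlow}
w_j\gtrsim r_{j+1}.
\ee

Every point of $\cK$ near $0$ satisfies $r_j/K_1<|x|\le r_j$ for some $j$. So if the upper bound fails, we can take $\omega_j$ remote along a subsequence. Then \eqref{wlow}, \eqref{chain} and \eqref{force} give $r_j\lesssim w_{j-1}\lesssim M_j\lesssim r_j^4$, which is impossible. Hence $u=O(|x|^{-\nu})$.

\step{Step 3. The lower bound.}

We could now quote \cite{I}, but \eqref{wlow} gives a short direct argument. All bubbles are central, so $w_j\asymp(r_{j+1}/r_j)^\nu$. Together with \eqref{wlow}, this gives $w_j\gtrsim r_j^{\nu/(\nu-1)}$.

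Let $\bar u$ be the spherical average of $u$, and let $e_j=\rho_j^\nu\bar u(\rho_j)$ be the minimum of $\rho^\nu\bar u(\rho)$ on $[r_{j+1},r_j]$. On this interval \eqref{sup} gives $\bar u\gtrsim b_j+b_{j+1}(r_{j+1}/\rho)^{2\nu}$, so $e_j^2\gtrsim w_j$. Convergence to bubbles at the two ends shows that $e_j\to0$ and $r_{j+1}\ll\rho_j\ll r_j$.

By the Harnack inequality, $u^{\rho_j}/e_j$ tends to a positive harmonic function on $\R^n\setminus\{0\}$. By the choice of $\rho_j$, this function is $\frac12(1+|z|^{2-n})$. Hence $-P(\rho_j)\asymp e_j^2$, and \eqref{Pzero} gives $w_j\lesssim r_j^2$. This is impossible, since $\nu/(\nu-1)<2$.

Therefore \eqref{two} holds, and \eqref{asy} follows from Theorem 8 of \cite{M}.
\end{proof}

\section{A real-analytic counterexample}\label{s4}

This section proves Theorem \ref{T2}. From Sections \ref{s2} and \ref{s3} we keep only the notation $p,f,U,Z_j,\zeta_j$ and Lemma \ref{lin}.

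\step{Step 1. The metric.}

Write $x=(x_1,x_2,x')$ with $x'\in\R^{n-2}$, and put $\rho=|x'|$ and $z=(x_3,x_4)$. Let $q$ be the largest odd integer with $q^2\le n/3$, and set
\[
a=1+\frac4q,\qquad b=1+\frac2q,\qquad\gamma=\frac4q,\qquad N=\gamma\nu,\qquad K=72 .
\]
Give $x_1$ the weight $q$, $x_2$ the weight $q+2$, and each coordinate of $x'$ the weight $q+4$. Define
\[
P_1=\sqrt\kappa\,x_1^{\alpha_1}x_2^{\beta_1}(x_1^2\rho^2-x_2^4)^K,\qquad P_2=\sqrt\Lambda\,x_1^{\alpha_2}x_2^{\beta_2}(x_2^q-x_1^{q+2}),
\]
with constants $\kappa,\Lambda>0$ to be fixed in Step 2. The integers $\alpha_i,\beta_i\ge0$ are chosen so that $P_1$ and $P_2$ are weighted homogeneous of weight $n-14-3q$. This is possible for large $n$, because every integer at least $q^2-1$ has the form $\alpha q+\beta(q+2)$ with $\alpha,\beta\ge0$.

Let $A_i$ be the polynomial in $x_1,x_2,\rho^2$ with $\pa_\rho A_i=\rho P_i$ and $A_i=0$ at $\rho=0$. Put $A=A_1dx_1+A_2dx_2$ and
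\[
g=dx_1^2+dx_2^2+(dx_3-x_4A)^2+(dx_4+x_3A)^2+\sum_{i\ge5}dx_i^2 .
\]
This is a Riemannian metric on $\R^n$ with polynomial coefficients. Every monomial in $g-\delta$ has weight at least $n-2$. So $g$ is flat of order $m=\lceil\frac{n-2}{q+4}\rceil$. For large $n$,
\[
N\le3.5\sqrt n,\qquad N-2m\le\frac{8(n-2)}{q(q+4)}\le25 .
\]

In polar coordinates $(r,\vartheta)$ for $z$, the metric is the flat metric in $(x_1,x_2,r,x_5,\dots,x_n)$ plus $r^2(d\vartheta+A)^2$. Hence $\Delta_g=\Delta$ on functions independent of $\vartheta$. The formula for the scalar curvature of a circle bundle \cite{Be} gives $R_g=-\frac12r^2|dA|^2$, where $|dA|^2=\sum_{i<j}(dA)_{ij}^2$ on the flat base.

All functions below are invariant under $O(2)\times O(n-4)$ acting on $x'$. For such functions, \eqref{Y} is exactly
\be\label{V}
-\Delta u-Vu=f(u),\qquad V=V_0+\frac{c(n)}2|z|^2(\pa_1A_2-\pa_2A_1)^2,
\ee
where
\[
V_0=\frac{c(n)}2|z|^2\rho^2(P_1^2+P_2^2).
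\]
The polynomial $V_0$ has weight $2n-12-2q=q(N-2a)$, and the monomials of $V-V_0$ have larger weight. The degree $d$ of $V$ is at most $2n/q$, so $d+4\le\nu$ for large $n$.

\step{Step 2. The reduced energy.}

For a Fowler solution $u_0=|x|^{-\nu}\psi(\ln|x|)$ and $\theta=(\theta_0,\theta_1,\theta_2)$, put $C_n=(n-2)|\Sp^{n-1}|$ and
\[
\cE(\theta)=C_ne^{\nu(\theta_0-\theta_1)}\psi(\theta_1)+\frac12e^{2\theta_0}\int_{\R^n}V_0(e^{\theta_1},e^{\theta_2},e^{\theta_0}y')\,U(y)^2\,dy .
\]

\begin{lem}\label{crit}
For large $n$, one can choose $\kappa$, $\Lambda$ and a nonconstant $\psi$ so that $\cE$ has a nondegenerate critical point $\theta^*$.
\end{lem}

\begin{proof}
Use the variables $s=\theta_0-a\theta_1$, $\tau=\theta_1$ and $v=\theta_2-b\theta_1$. Weighted homogeneity and the relation $N=(a-1)\nu$ give
\[
\cE=e^{N\tau}\big[C_ne^{\nu s}\psi(\tau)+\kappa G_1(s,v)+\Lambda G_2(s,v)(e^{qv}-1)^2\big],
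\]
with $G_1,G_2$ smooth and positive. Integrating in $y_1$, $y_2$ and over the spheres $|y'|^2=X$, we find
\[
G(s):=G_1(s,0)=\mathrm{const}\cdot e^{6s}\,\mathbb E(e^{2s}X-1)^{2K},
\]
where the random variable $X$ has density proportional to $X^{n/2}(1+X)^{3-n}$.

Thus $X$ is a quotient of independent Gamma variables with parameters $\frac n2+1$ and $\frac n2-4$. As $n\to\infty$, $\sqrt n(X-1)/2$ converges, with all moments, to a standard Gaussian $Z$. For $w=12e=e\sqrt{2K}$, Jensen's inequality gives
\[
\lim_{n\to\infty}\frac{G(-w/\sqrt n)}{G(0)}=\frac{\mathbb E(Z-w)^{2K}}{\mathbb EZ^{2K}}\ge\frac{w^{2K}}{(2K)^K}=e^{2K}.
\]
Since $2K/w=12/e>4$, the function $-(\ln G)'$ exceeds $4\sqrt n$ somewhere when $n$ is large. Its limits at $\pm\infty$ are negative. So it attains a maximum $\Sigma>4\sqrt n$ at some $s_*$, and $(\ln G)''(s_*)=0$. As $N\le3.5\sqrt n$, for large $n$ we have
\[
\beta:=N(1+\nu/\Sigma)<\nu .
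\]

Let $\psi$ solve $\psi''-\nu^2\psi+f(\psi)=0$ with $\psi(0)>0$ small and $\psi'(0)=-\beta\psi(0)$. Its energy $\frac12\psi'^2-\frac12\nu^2\psi^2+2\nu^2\psi^{p+1}$ is negative. So $\psi$ is positive and periodic, and $|\psi'|<\nu\psi$. Moreover,
\[
(\ln\psi)''(0)=\nu^2-\beta^2-n(n-2)\psi(0)^{p-1}>0 .
\]

On $\{v=0\}$ we have $\cE=\cE_1+\cE_2$, where $\cE_1=C_ne^{N\tau+\nu s}\psi(\tau)$ and $\cE_2=\kappa e^{N\tau}G(s)$. Choose $\kappa$ so that $\Sigma\cE_2=\nu\cE_1$ at $(s_*,0)$. At this point
\[
\pa_s\cE=\nu\cE_1-\Sigma\cE_2=0,\qquad\pa_\tau\cE=(N-\beta)\cE_1+N\cE_2=0 .
\]
The Hessian in $(s,\tau)$ there is
\[
\cE_1(d\ln\cE_1)^2+\cE_2(d\ln\cE_2)^2+\cE_1(\ln\psi)''(0)\,d\tau^2,
\]
which is positive definite.

Finally put $v=\hat v/\Lambda$. The system $\nabla\cE=0$ depends smoothly on $1/\Lambda$. At $1/\Lambda=0$ it consists of the two equations just solved and
\[
\kappa\,\pa_vG_1(s,0)+2q^2G_2(s,0)\hat v=0 .
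\]
This limiting system has a nondegenerate solution. The implicit function theorem gives $\theta^*$ for large $\Lambda$.
\end{proof}

From now on $n$, $\kappa$, $\Lambda$ and $\psi$ are fixed, and $T$ is the period of $\psi$.

\step{Step 3. The linearized equation at $u_0$.}

The following is a version of the linear theory in \cite{MPU,KMPS}.

\begin{lem}\label{fow}
There is a linear operator $\mathscr G$, commuting with rotations, with the following property. If $|F|\le|x|^{\gamma-\nu-2}$, then $\phi=\mathscr GF$ solves $-\Delta\phi-f'(u_0)\phi=F$ in $\R^n\setminus\{0\}$, and $|\phi|+|x||\nabla\phi|\lesssim|x|^{\gamma-\nu}$.
\end{lem}

\begin{proof}
With $s=\ln|x|$ and $v=|x|^\nu\phi$, the equation reads
\[
-v_{ss}-\Delta_{\Sp^{n-1}}v+\nu^2v-f'(\psi)v=O(e^{\gamma s}).
\]
Expand in spherical harmonics. In degree $0$, the homogeneous equation has the periodic solution $\psi'$, so its Cauchy kernel is $O(1+|s-s'|)$. Integrating from $-\infty$ gives a solution that is $O(e^{\gamma s})$.

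In degree $1$ there are the positive solutions $e^{\pm s}(\nu\psi\pm\psi')$. So the Green function on $\R$ is positive and $O(e^{-|s-s'|})$. By the maximum principle it dominates the Green functions of all higher degrees. Since $0<\gamma<1$, Minkowski's inequality gives $\|v(s,\cdot)\|_{L^2(\Sp^{n-1})}\lesssim e^{\gamma s}$. Local elliptic estimates finish the proof.
\end{proof}

\step{Step 4. The gluing system.}

Let $\Theta$ be a small closed ball centered at $\theta^*$. For $k\ge k_0$ and $\theta^k\in\Theta$, put
\[
t_k=e^{-kT},\quad\mu_k=t_k^\gamma,\quad\va_k=\mu_k^\nu=t_k^N,\quad\ell_k=\mu_k^{1/10}t_k,
\]
\[
\lda_k=t_k^ae^{\theta^k_0},\qquad\xi_k=(t_ke^{\theta^k_1},\,t_k^be^{\theta^k_2},\,0).
\]
For large $k_0$ the balls $\mathcal B_k=B_{2\ell_k}(\xi_k)$ are disjoint. Let $\chi_k(x)=\chi(|x-\xi_k|/\ell_k)$ be a cutoff supported in $\mathcal B_k$ and equal to $1$ on $B_{\ell_k}(\xi_k)$. In $\mathcal B_k$ we also use the variable $y=(x-\xi_k)/\lda_k$.

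We look for a solution in a small punctured ball $B_{r_0}\setminus\{0\}$ of the form
\[
u=\hat u+\sum_{k\ge k_0}\chi_k\Phi_k,\qquad\hat u=u_0+\phi_0,\qquad\Phi_k=\lda_k^{-\nu}(U+\va_k\phi_k)(y).
\]
The unknowns are the $\theta^k\in\Theta$ and invariant functions $\phi_0\in C^1(\R^n\setminus\{0\})$, $\phi_k\in C^1(\R^n)$ with
\be\label{set}
|\phi_0|+|x||\nabla\phi_0|\le|x|^{\gamma-\nu},\qquad|\phi_k|+\yy|\nabla\phi_k|\le C_*\yy^{-3/2}.
\ee
We fix first $C_*$, then $r_0$, and then $k_0$. Below, $o(1)$ refers to $k\to\infty$ and is uniform in the unknowns. Note that $\lda_k^{-\nu}\va_k\asymp t_k^{-\nu}$. Also $\va_k|\phi_k|\le U$ where $\yy\le\mu_k^{-1/4}$, and $\phi_k=o(1)$ elsewhere. Hence $u\ge u_0/2$ in $B_{r_0}\setminus\{0\}$.

Define
\begin{align*}
F_0={}&\mathbf 1_{B_{r_0}}\big[V\hat u+f(\hat u)-f(u_0)-f'(u_0)\phi_0\big]\\
&+\sum_k\Big\{[\Delta,\chi_k]\Phi_k+f(\hat u+\chi_k\Phi_k)-f(\hat u)-\chi_k\big(f(\hat u+\Phi_k)-f(\hat u)\big)\Big\},\\
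F_k={}&\va_k^{-1}\mathbf 1_{\mathcal B_k}\big[\lda_k^2V(U+\va_k\phi_k)+f(\lda_k^\nu\hat u+U+\va_k\phi_k)-f(\lda_k^\nu\hat u)-f(U)-\va_kf'(U)\phi_k\big].
\end{align*}
Let $\mathscr S$ be the solution operator of Lemma \ref{lin}. If $\phi_0=\mathscr GF_0$ and $\phi_k=\mathscr SF_k$, a direct substitution gives
\be\label{proj}
-\Delta u-Vu-f(u)=\sum_k\va_k\lda_k^{-\nu-2}\sum_{j=0}^2c_j^k\,\zeta_j\Big(\frac{x-\xi_k}{\lda_k}\Big)\quad\mbox{in }B_{r_0}\setminus\{0\}.
\ee
The coefficients with $j\ge3$ vanish by symmetry.

We check that these operators preserve \eqref{set}, dropping the index $k$ from the parameters. Counting weights gives, at $x=\xi+\lda y$,
\be\label{Vb}
\lda^2\big(|V|+|\xi_1\pa_1V|+|\xi_2\pa_2V|+|(x-\xi)\cdot\nabla V|\big)\lesssim\va\yy^d .
\ee
Since $1<p<2$, for $s_1,s_2>0$ and $s_3\in\R$ we have
\[
|f(s_1+s_2+s_3)-f(s_1)-f(s_2)-f'(s_1)s_3|\lesssim s_1^{p-1}s_2+s_2^{p-1}|s_3|+|s_3|^p .
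\]
In $\mathcal B_k$ we have $\lda^\nu\hat u\asymp\va$, $\va^{p-1}=\mu^2$ and $\yy\lesssim\mu^{-9/10}$. Therefore
\[
|F_k|\lesssim\yy^dU+C_*\va\yy^d+\yy^{-4}+(C_*+C_*^p)\mu^2\yy^{-3/2}\lesssim(1+o(1))\yy^{-7/2},
\]
with an implicit constant independent of $C_*$. By Lemma \ref{lin} with $s=3/2$, we can fix $C_*$ so that $\mathscr SF_k$ satisfies \eqref{set}.

The first bracket in $F_0$ is $O(r_0^\gamma|x|^{\gamma-\nu-2})$. The $k$-th term in braces is supported in $\ell\le|x-\xi|\le2\ell$, where $|\Phi_k|+\ell|\nabla\Phi_k|\lesssim t^{-\nu}\mu^{27/20}$. So this term is
\[
O(t^{-\nu-2}\mu^{23/20})=o(|x|^{\gamma-\nu-2}).
\]
By Lemma \ref{fow}, $\mathscr GF_0$ satisfies \eqref{set} if $r_0$ is small and $k_0$ is large.

\step{Step 5. The balancing conditions.}

Let $\Omega=B_r(\xi)$ with $r=\mu^{1/2}t$, and let $\mathbf n$ be its outer normal. Put $X_0=x-\xi$ and $X_i=\xi_ie_i$ for $i=1,2$, and let $\mathcal D_ju=X_j\cdot\nabla u+\delta_{j0}\nu u$. For $j=0,1,2$ define
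\begin{align*}
\Pi_j^k={}&\int_{\pa\Omega}\Big[(X_j\cdot\mathbf n)\Big(\frac12|\nabla u|^2-\frac12Vu^2-2\nu^2u^{p+1}\Big)-\pa_{\mathbf n}u\,\mathcal D_ju\Big]\\
&+\int_\Omega\Big(\frac12X_j\cdot\nabla V+\delta_{j0}V\Big)u^2 .
\end{align*}
This makes sense for all unknowns satisfying \eqref{set}. If $u\in W^{2,s}_{loc}$ with $s>n$, integration by parts gives
\be\label{Pi}
\Pi_j^k=\int_\Omega(-\Delta u-Vu-f(u))\,\mathcal D_ju .
\ee

\medskip\noindent\textbf{Claim.} $\Pi^k=\va_k(\nabla\cE(\theta^k)+o(1))$.\medskip

On $\pa\Omega$ we have $\yy\asymp\mu^{-1/2}$. So \eqref{set} gives $u=\Gamma+O(t^{-\nu}\mu^{3/4})$ and $\nabla u=\nabla\Gamma+O(t^{-\nu}\mu^{3/4}/r)$, where
\[
\Gamma=\lda^\nu|x-\xi|^{2-n}+u_0(\xi)+\nabla u_0(\xi)\cdot(x-\xi).
\]
On this sphere $|\Gamma|+r|\nabla\Gamma|\lesssim t^{-\nu}$ and $|X_j|\lesssim\mu^{-1/2}r$, and we have $r^{n-2}t^{-2\nu}=\va$. Thus the boundary terms containing $V$ or $u^{p+1}$ are $O(\va\mu^{1/2})$. Replacing $u$ by $\Gamma$ in the other boundary terms costs $O(\va\mu^{1/4})$.

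Since $-\Delta\Gamma=C_n\lda^\nu\delta_\xi$, those terms evaluated on $\Gamma$ equal
\[
C_n\nu\lda^\nu u_0(\xi)\quad(j=0),\qquad C_n\lda^\nu\xi_j\pa_ju_0(\xi)\quad(j=1,2).
\]
Now $\xi_2/\xi_1\to0$ and $\psi(\ln t+\cdot)=\psi$. So after division by $\va$, these are the $\theta_j$-derivatives of the first term of $\cE$, up to $o(1)$.

In $\Omega$ we have $\lda^\nu u\lesssim U$, and $\lda^\nu u\to U$ locally uniformly in $y$. Since $\lda/\xi_1\to0$ and $\lda/\xi_2\to0$,
\[
\va^{-1}\lda^2V(\xi+\lda y)=e^{2\theta_0}V_0(e^{\theta_1},e^{\theta_2},e^{\theta_0}y')+o(1)
\]
locally uniformly in $y$. The same holds for the $\theta_j$-derivatives of both sides. The derivative of the left side is $2\va^{-1}\lda^2(\frac12X_j\cdot\nabla V+\delta_{j0}V)$. By \eqref{Vb} and dominated convergence, the volume integral divided by $\va$ is the $\theta_j$-derivative of the second term of $\cE$, up to $o(1)$. This proves the Claim.

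\step{Step 6. Completing the proof of Theorem \ref{T2}.}

Consider the map
\[
\big(\phi_0,(\phi_k),(\theta^k)\big)\longmapsto\Big(\mathscr GF_0,\ (\mathscr SF_k),\ \big(\theta^k-\va_k^{-1}\nabla^2\cE(\theta^*)^{-1}\Pi^k\big)\Big).
\]
Its domain is the convex set defined by invariance, \eqref{set} and $\theta^k\in\Theta$, with the product of the $C^1_{loc}$ topologies. By Steps 4 and 5, it maps this set into itself when $\Theta$ is small and $k_0$ is large.

The image is relatively compact by local $W^{2,s}$ estimates. The map is also continuous. Indeed, convergence of the unknowns gives almost everywhere convergence of $F_0$ and of each $F_k$, under fixed weighted bounds. One then passes to the limit using the integral formulas defining $\mathscr G$ and the uniqueness in Lemma \ref{lin}. The Schauder-Tychonoff theorem provides a fixed point.

At the fixed point, \eqref{proj} holds and every $\Pi^k$ vanishes. Since $\lda_k^\nu u(\xi_k+\lda_ky)=U+o(1)$ in $C^1(B_1)$, \eqref{Pi} becomes
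\[
\sum_{j=0}^2c_j^k(\delta_{ij}+o(1))=0,\qquad i=0,1,2 .
\]
Hence all the $c_j^k$ vanish. So $u$ is a smooth positive invariant solution of \eqref{V} in $B_{r_0}\setminus\{0\}$, and it solves the Yamabe equation of $g$ there. By construction,
\[
u\ge\frac12u_0,\qquad u(x)\lesssim|x|^{-\nu-N},\qquad u(\xi_k)\asymp\lda_k^{-\nu}\asymp|\xi_k|^{-\nu-N}.
\]
Rescaling $B_{r_0}$ to $B_1$ keeps the coefficients of $g$ polynomial. This proves Theorem \ref{T2}.\qed

\end{document}
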